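\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\tors}{{\operatorname{\mathsf{-tors}}}}
\newcommand{\ctra}{{\operatorname{\mathsf{-ctra}}}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

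\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Uniqueness of enhancements]
{Uniqueness of enhancements for the triangulated Matlis category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $S$ be a countable multiplicative subset in a commutative ring~$R$.
 The triangulated Matlis equivalence identifies the category of
complexes with $S$-torsion cohomology and the category of complexes
with $S$-contramodule cohomology.
 We prove that this triangulated category has a unique stable
$\infty$-categorical enhancement and a unique DG-enhancement.
 No restriction on the $S$-torsion in $R$ is imposed, so all the nonzero
compact objects may have negative self-extensions.
 More generally, uniqueness holds for the derived category with supports
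in a closed subset $Z$ of any quasi-compact semi-separated scheme $X$,
provided that the embedding $X\setminus Z\to X$ is affine.
 For DG-enhancements, uniqueness fails already for a subset defined by
two equations.
 The proof recovers higher homotopies from the triangulated category
by means of large, nearly rigid torsion modules.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 Complexes of abelian groups with torsion cohomology form the derived
category of an abelian category, namely, of the category of torsion
groups.
 For this reason, nothing is lost by viewing them as objects of
a mere triangulated category: the complexes of morphisms, and invariants
such as the algebraic $K$-theory, can be reconstructed from
the triangulated structure.
 In the usual terminology, this category has a \emph{unique enhancement}.

 Now let $S$ be a multiplicative subset in a commutative ring $R$ such
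that the $R$-module $S^{-1}R$ has projective dimension at most~$1$;
for example, $S$ may be any countable multiplicative subset.
 Positselski~\cite[Theorem~4.6]{Pos} combined the classical equivalences
of Harrison~\cite{Harr} and Matlis~\cite{Mat} into a triangulated
equivalence
\begin{equation} \label{matlis}
 \sD_{S\tors}(R\modl)\simeq\sD_{S\ctra}(R\modl)
\end{equation}
between the complexes with $S$-torsion and with $S$-contramodule
cohomology.
 We call either side of~\eqref{matlis} the \emph{triangulated Matlis
category}.
 If the $S$-torsion in $R$ is bounded, then both sides are derived
categories of abelian categories~\cite[Theorem~6.6]{Pos}, just as
for $R=\Z$.
 Without boundedness this description breaks
down~\cite[Remark~6.8]{Pos}, and one may ask how much of the homological
algebra of $R$ along $S$ the triangulated category~\eqref{matlis}
still remembers.

 The source of difficulty is visible in the two-term complex
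$K^\bullet=(R\to S^{-1}R)$ which provides the equivalence.
 It has negative self-extensions,
\begin{equation} \label{negative}
 \Hom_{\sD(R\modl)}(K^\bullet,K^\bullet[-1])=\Hom_R(S^{-1}R/R,\,R),
\end{equation}
and they cannot be avoided by choosing other compact generators.
 For the ring $R=\Z_{(p)}\oplus\Z(p^\infty)$ and $S=\{p^n\}$,
\emph{every} nonzero compact object has negative self-extensions
(Example~\ref{negative-example}).

 Vanishing of negative extensions is the starting point of the known
uniqueness theorems in algebraic geometry.
 These go back to Lunts and Orlov~\cite{LO}.
 Canonaco and Stellari~\cite{CS} treated the derived categories of
Grothendieck categories, Antieau~\cite{Ant} obtained
$\infty$-categorical versions, and Canonaco, Neeman, and
Stellari~\cite{CNS} covered all abelian categories, as well as
the categories $\sD_{\mathsf{qc}}(X)$ and $\Perf(X)$ for all
quasi-compact quasi-separated schemes~$X$.
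 These results apply to the category $\sD_Z(X)$ of complexes with
quasi-coherent cohomology supported in a closed subset $Z$ whenever it
is the derived category of the sheaves supported in $Z$, as happens for
Noetherian~$X$; see also~\cite{CSsupp}.
 Uniqueness for the categories with supports in general was put forward
as an open problem in~\cite[Problem~4.12 and the discussion
following it]{CNSsurv}.

 The aim of this paper is to solve this problem for $\sD_Z(X)$ when
$X$ is semi-separated and the local cohomology along $Z$ is
concentrated in the degrees $0$ and~$1$.
 We show in Theorem~\ref{main} that
\begin{quote}
\emph{if $X$ is a quasi-compact semi-separated scheme and the embedding
$X\setminus Z\to X$ is affine, then\/ $\sD_Z(X)$ has a unique stable
$\infty$-categorical enhancement and a unique DG-enhancement.}
\end{quote}
 This covers every closed subset locally defined by one equation,
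whether or not the equation is a zero-divisor.
 We also allow countable increasing unions of such subsets, so
the theorem applies to the category~\eqref{matlis} for every commutative
ring $R$ and every countable~$S$.
 All DG-categories in this paper are taken over~$\Z$.
 For them, the hypothesis on $Z$ cannot be dropped:
Proposition~\ref{two-equations} gives an affine scheme with a subset $Z$
defined by two equations for which $\sD_Z(X)$ has two
inequivalent DG-enhancements.

 Let us explain the idea of the proof.
 Given an enhancement $\cT$, one wants to lift the local cohomology
functor, defined on sheaves, from the homotopy category of $\cT$
to $\cT$ itself.
 There is a single obstruction, a class in the third cohomology of
the category of sheaves with coefficients in groups
like~\eqref{negative}.
 The cohomology group has no reason to vanish.
 However, the obstruction extends to all two-term complexes with torsion
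cohomology, and we prove that \emph{any} class which so extends vanishes
on every diagram of sheaves indexed by a poset.
 To this end, we encode such a diagram into one very large complex, in
such a way that morphisms between the complexes induce morphisms of
the diagrams.
 A class of positive degree vanishes on a single object, and it follows
that it vanishes on the encoded diagram.

 The encoding borrows from the theory of abelian $p$-groups with
prescribed endomorphisms.
 Marking submodules by adjoining limits of convergent series goes back
to Corner~\cite{Cor}, and our choice of a branch in a tree is a simple
form of Shelah's Black Box; see~\cite{GT} for both techniques.
 They apply because the left-hand argument of $\Hom$
in~\eqref{negative} is divisible, so it has no morphisms to modules
with bounded torsion.

 We do not settle the whole of the problem in~\cite{CNSsurv}.
 Our method leaves open the uniqueness of $\infty$-categorical
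enhancements for arbitrary $Z$, as well as the cases of uncountable $S$
and of schemes that are not semi-separated.
 It uses large objects in an essential way, and does not prove
uniqueness for the category of perfect complexes with supports
taken by itself.

\Section{Preliminaries}

 In Sections~1--4, we fix a quasi-compact semi-separated scheme $X$ and
closed subsets $Z_1\subset Z_2\subset\dotsb$ such that the embeddings
$j_n\colon X\setminus Z_n\rarrow X$ are affine morphisms.
 Put $Z=\bigcup_nZ_n$ and
$$
 \cU=\varinjlim\nolimits_n j_{n*}\cO_{X\setminus Z_n}.
$$
 This is a flat quasi-coherent $\cO_X$-algebra with $\cU\ot\cU=\cU$.
 The case of a single closed subset is that of a constant sequence.
 When $X=\Spec R$ and $S=\{s_1,s_2,\dotsc\}$, one takes
$Z_n=V(s_1\dotsm s_n)$, and then $\cU=S^{-1}R$.

 By a \emph{sheaf} we mean a quasi-coherent sheaf on $X$, and by
a \emph{section} we mean a section over an affine open subset.
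 Taking sections is exact and preserves colimits.
 Denote the category of sheaves by~$\sA$.
 Its derived category $\sD(\sA)$ is equivalent to
$\sD_{\mathsf{qc}}(X)$, by the argument of~\cite[Corollary~5.5]{BN}.

 A sheaf $V$ is \emph{torsion} if $\cU\ot V=0$.
 The maximal torsion subsheaf $\Gamma(V)\subset V$ is the kernel of
$V\rarrow\cU\ot V$.
 Let $\sD_Z(X)\subset\sD(\sA)$ be the full subcategory of complexes with
torsion cohomology, and let $\Perf_Z(X)$ consist of the perfect
complexes in it.
 Every object of $\sD_Z(X)$ is a homotopy colimit of objects of
the categories $\sD_{Z_n}(X)$, which are generated by perfect
complexes~\cite[Theorem~6.8]{Rou}.
 So $\sD_Z(X)$ is compactly generated, and $\Perf_Z(X)$ is its
subcategory of compact objects.

 Denote by $\sC$ the ordinary category of two-term complexes of sheaves
$C^0\rarrow C^1$ with torsion cohomology and chain maps between them.
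 The local cohomology functor
$$
 P\colon\sA\rarrow\sC,\qquad P(V)=(V\to\cU\ot V)
$$
is exact, and $P(V)=V$ for torsion~$V$.
 There are no nonzero morphisms from objects of $\sD_Z(X)$ to complexes
of $\cU$-modules, so
\begin{equation} \label{adjunction}
 \Hom(M,P(V)[i])=\Hom(M,V[i])\qquad\text{for $M\in\sD_Z(X)$.}
\end{equation}

 Call a sheaf $V$ \emph{h-reduced} if $\Hom(H^1P(V'),V)=0$ for all
$V'\in\sA$.
 Subsheaves and direct sums of h-reduced sheaves are h-reduced, and so
is any sheaf with $\Gamma(V)=0$.

 Fix a finite affine open covering $X=\bigcup_aX_a$.
 The \emph{size} of a sheaf $V$ is the cardinality of
$\coprod_aV(X_a)$.
 Let $\mu$ be an infinite cardinal bounding the size of~$\cO_X$.

\begin{lem} \label{approximation}
 The functor $P$ is the direct limit of a sequence of additive functors
$P_n\colon\sA\rarrow\sC$, \ $n\ge0$, such that all the sheaves
$H^0P_n(V)$ are h-reduced.
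 If $V$ has size at most $\kappa$, where $\kappa\ge\mu$, then so do
the terms of $P_n(V)$.
\end{lem}

\begin{proof}
 The algebras $j_{n*}\cO$ are locally finitely presented, so $\cU$ is
locally a countably presented module.
 Every sheaf is a direct limit of finitely presented ones, and hence
$\cU$ is the direct limit of a sequence of finitely presented sheaves
$\cO_X=\cU_0\rarrow\cU_1\rarrow\dotsb$.
 Let $P_n(V)$ be the subcomplex of $V\rarrow\cU_n\ot V$ whose terms are
$V$ and the preimage of $\Gamma(\coker(V\to\cU_n\ot V))$.
 Since $\Gamma$ preserves direct limits and $H^1P(V)$ is torsion,
we have $\varinjlim P_n=P$.
 Also $H^0P_n(V)\subset\Gamma(V)$, so $P_n(V)\in\sC$.

 Over $X_a=\Spec R$, the morphism from $\cU_n$ to the flat module $\cU$
factorizes through a free module~$R^r$.
 Let $I\subset R$ be the ideal generated by the coordinates of the image
of $1\in R$ in~$R^r$.
 Then $I$ annihilates $H^0P_n(V)$ over~$X_a$.
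 On the other hand, $I\cU=\cU$, and so $I\cdot H^1P(V')=H^1P(V')$
over~$X_a$.
 Thus every morphism $H^1P(V')\rarrow H^0P_n(V)$ vanishes.
\end{proof}

 Let $\sM$ be a skeleton of the category of sheaves of size at
most~$2^\mu$.
 This is a Serre subcategory of $\sA$, closed under colimits of diagrams
of size at most~$2^\mu$.
 Over a ring of cardinality at most $\mu$, Baer's construction embeds
a module of cardinality at most $2^\mu$ into an injective module with
the same bound.
 Taking direct images from the subsets $X_a$, we see that every object
of $\sM$ embeds into an injective object of $\sA$ belonging to~$\sM$.
 Therefore, $\Db(\sM)$ is the full subcategory of $\sD(\sA)$ formed by
the bounded complexes with cohomology in~$\sM$.
 It contains all the perfect complexes.

\begin{lem} \label{perfect}
 A complex $M\in\Db(\sM)$ is perfect if and only if the functors
$V\longmapsto\Hom(M,V[i])$ on\/ $\sM$ preserve direct limits of diagrams
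of size at most $2^\mu$ and vanish for $i\gg0$.
\end{lem}

\begin{proof}
 The ``only if'' is standard.
 Conversely, taking for $V$ the direct images of modules over
$X_a=\Spec R$, we reduce to the affine case.
 Resolve $M$ by a bounded above complex of free modules of rank at
most $2^\mu$, and let $F$ be its silly truncation in the degrees
$\ge-d$.
 For large $d$, the cone of $F\rarrow M$ has the form $V[d+1]$ with
$V\in\sM$, and the morphism $M\rarrow V[d+1]$ vanishes.
 So $M$ is a direct summand of~$F$.
 Now $F$ is the direct limit of its subcomplexes spanned by finitely many
basis elements.
 By induction on the length of $F$, the functor $\Hom(M,{-})$ preserves
this direct limit.
 Hence $M$ is a direct summand of one of these subcomplexes.
\end{proof}

\Section{The Obstruction Class}

 Let $\sB$ be a small category and $N$ be a \emph{bimodule} over it,
that is, a functor from $\sB^{\mathsf{op}}\times\sB$ to abelian groups.
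 We denote by $H^*(\sB,N)$ the cohomology of the Hochschild--Mitchell
complex~\cite{BW}
$$
 C^n(\sB,N)=\prod\nolimits_{B_0\to\dotsb\to B_n}N(B_0,B_n).
$$
 Given functors $F$, $G\colon\sB'\rarrow\sB$, we write $N(F,G)$ for
the induced bimodule over~$\sB'$.

\begin{lem} \label{prism}
 For a natural transformation $\tau\colon F\rarrow G$ and a cocycle
$c\in C^n(\sB,N)$, the cocycles $\tau\circ F^*c$ and $G^*c\circ\tau$ are
cohomologous in $C^n(\sB',N(F,G))$.
\end{lem}

\begin{proof}
 Up to sign, their difference is the coboundary of the prism cochain,
whose value on a chain $(f_1,\dotsc,f_{n-1})$ is
$\sum_i(-1)^ic(Ff_1,\dotsc,Ff_i,\tau,Gf_{i+1},\dotsc,Gf_{n-1})$.
\end{proof}

 From now on, we fix an \emph{enhancement} of $\sD_Z(X)$, that is,
a stable $\infty$-category $\cT$ with a triangulated equivalence
$\Theta\colon\sD_Z(X)\rarrow h\cT$ onto its homotopy category.
 A \emph{lift} of a functor $F\colon\sB\rarrow\sC$ is a functor of
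$\infty$-categories $\widetilde F\colon\sB\rarrow\cT$ such that
the induced functor $\sB\rarrow h\cT$ is isomorphic to~$\Theta F$.

 For $C$, $C'\in\sC$, the derived category groups $\Hom(C[i],C')$
vanish when $i\ge2$, while for $i=1$ we get the bimodule
$$
 N(C,C')=\Hom_\sA(H^1C,\,H^0C').
$$
 So the objects $\Theta C$ span a $(2,1)$-category in~$\cT$.
 Its mapping spaces are infinite loop spaces, and composition with
a fixed morphism is an infinite loop map.
 Hence the automorphism group of any $1$-morphism
$\Theta C\rarrow\Theta C'$ is identified with $N(C,C')$, compatibly
with composition on both sides.

 We recall the construction of Baues and Dreckmann~\cite{BD}.
 For every morphism $f$ in a small full subcategory $\sC_0\subset\sC$,
choose a $1$-morphism $\tilde f$ representing~$\Theta f$.
 For every composable pair, choose a $2$-morphism
$\tilde g\tilde f\Rightarrow\widetilde{gf}$, making the trivial choices
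for identities.
 The two resulting $2$-morphisms
$\tilde h\tilde g\tilde f\Rightarrow\widetilde{hgf}$ differ by
an automorphism, and these automorphisms form a cocycle
$$
 c\in C^3(\sC_0,N).
$$
 Changing the chosen $2$-morphisms changes $c$ by a coboundary.
 If $F\colon\sB\rarrow\sC_0$ is a functor for which $F^*c$ is
a coboundary, then the $2$-morphisms indexed by the composable pairs
in $\sB$ can be corrected so as to become associative.
 This produces a pseudofunctor.
 In other words, \emph{$F$ has a lift whenever the class of $F^*c$ in
$H^3(\sB,N(F,F))$ vanishes}.

 The next proposition is the vanishing criterion that we will use.
 Let $J$ be a poset with a least element, and let $\sB$ be the category
of functors $J\rarrow\sM$.
 For $B\in\sB$, write $B_j=\ev_j(B)$, and denote the structure
morphisms by $B_{jk}\colon B_j\rarrow B_k$.
 Given a bimodule $E$ over $\sM$, let $E^J(B,B')$ be the group of
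families $\phi_j\in E(B_j,B'_j)$, \ $j\in J$, such that
$B'_{jk}\phi_j=\phi_kB_{jk}$ for all $j\le k$.
 This is a bimodule over~$\sB$.

\begin{prop} \label{criterion}
 Let $o\in H^3(\sM,E)$.
 Suppose that there is a class $\zeta\in H^3(\sB,E^J)$ whose image in
$H^3(\sB,E(\ev_j,\ev_j))$ equals $\ev_j^*o$ for some $j\in J$.
 Then $B^*o=0$ in $H^3(J,E(B,B))$ for every $B\in\sB$.
\end{prop}

\begin{proof}
 Let $\Delta\colon\sM\rarrow\sB$ be the constant diagram functor.
 First we show that
\begin{equation} \label{constant}
 \Delta^*\colon H^*(\sB,E(\ev_k,\ev_l))\rarrow H^*(\sM,E)
\end{equation}
is an isomorphism for all $k\le l$.
 It has a section $\sigma$, given by $\ev_k^*$ followed by composition
with $\ev_k\rarrow\ev_l$.
 The functor $\ev_k$ has a left adjoint $F$, where $F(V)_m=V$ for
$m\ge k$ and $F(V)_m=0$ otherwise.
 The counit $F\ev_k\rarrow\id$ is the identity at the vertex~$k$.
 Applying Lemma~\ref{prism} to this counit, we get $x=\sigma(F^*x)$ for
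every class $x$ in the source of~\eqref{constant}.
 Hence $\sigma$ is surjective, and \eqref{constant} is an isomorphism.

 Consider the evaluation functor $\ev\colon\sB\times J\rarrow\sM$.
 By the Eilenberg--Zilber theorem, $H^*(\sB\times J,E(\ev,\ev))$ is
computed by the first quadrant bicomplex with the terms
$$
 \prod\nolimits_{j_0\le\dotsb\le j_p}C^q(\sB,E(\ev_{j_0},\ev_{j_p})).
$$
 By~\eqref{constant}, restriction along $\Delta$ maps it
quasi-isomorphically to the cochains on the nerve of $J$ with
coefficients in $C^*(\sM,E)$.
 This nerve is contractible.
 So restriction along the functor $V\longmapsto(\Delta V,j)$ is
an isomorphism
\begin{equation} \label{product}
 H^*(\sB\times J,\,E(\ev,\ev))\simeq H^*(\sM,E).
\end{equation}

 The maps $E^J(B,B')\rarrow E(B_k,B'_l)$ taking $\phi$ to
$B'_{kl}\phi_k=\phi_lB_{kl}$ define a morphism of complexes
$C^*(\sB,E^J)\rarrow C^*(\sB\times J,E(\ev,\ev))$.
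 Let $\zeta'$ be the image of~$\zeta$.
 Both $\zeta'$ and $\ev^*o$ correspond to $o$ under~\eqref{product}, so
they are equal.
 Now restrict to $\{B\}\times J$, where $\{B\}$ is the category with one
object and one morphism.
 The class $\ev^*o$ restricts to~$B^*o$.
 The restriction of $\zeta'$ comes from the group $H^3(\{B\},E^J)$,
which is zero.
\end{proof}

\Section{Nearly Rigid Torsion Complexes}

 We keep the notation $J$ and $\sB$.
 The goal of this section is to construct a functor
$\Phi\colon\sB\rarrow\sC$ from which the class $\zeta$ of
Proposition~\ref{criterion} can be obtained.
 We use the same letter for a morphism and for the morphisms it induces
under the functors $P$, $P_n$, $\Psi$, and~$H^i$.

 For a sheaf $V$, let $\Psi(V)$ be the complex whose sections are
the sequences $(v_n)_{n\ge0}$ of sections of the complexes $P_n(V)$ such
that $v_n$ maps to $v_{n+1}$ for all large~$n$.
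 Its terms are quasi-coherent, as it is a direct limit of the finite
sums $\bigoplus_{n\le m}P_n(V)$.
 There are coordinate embeddings $\epsilon_n\colon P_n(V)\rarrow\Psi(V)$
and projections $\pi_n\colon\Psi(V)\rarrow P_n(V)$.
 Passing to the eventual value of a sequence in the direct limit gives
a short exact sequence
\begin{equation} \label{psi}
 0\rarrow\bigoplus\nolimits_nP_n(V)\rarrow\Psi(V)
 \overset\pi\rarrow P(V)\rarrow0.
\end{equation}
 In particular, $H^1P(V)$ is the cokernel of the morphism
$\bigoplus_nH^1P_n(V)\rarrow H^1\Psi(V)$.

 Next we replace a diagram by a sheaf with a family of subsheaves.
 Let $A$ be the disjoint union of a symbol~$0$, the set $J$, and the set
of pairs $(j,k)$ with $j<k$.
 For $B\in\sB$, put
$$
 V=V_0=\bigoplus\nolimits_{j\in J}B_j,\qquad V_j=B_j,\qquad
 V_{(j,k)}=B_j.
$$
 Define $u_\alpha\colon V_\alpha\rarrow V$, \ $\alpha\in A$, as follows:
$u_0$ is the identity, $u_j$ is the coordinate embedding, and
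$u_{(j,k)}=u_j+u_kB_{jk}$.
 These are split monomorphisms, natural in~$B$.
 For a second diagram $B'$, we write $V'$ and~$V'_\alpha$.

 Choose a cardinal $\kappa\ge2^\mu$ bounding the cardinality of $J$ and
the number of morphisms in $\sB$, and put $\lambda=(2^\kappa)^+$.
 Let $\Xi$ be the set of all injective maps
$A\sqcup\{*\}\rarrow\lambda$.
 A \emph{branch} is a sequence $\eta=(\eta_0,\eta_1,\dotsc)$ of elements
of $\Xi$; put $\eta|n=(\eta_0,\dotsc,\eta_{n-1})$.
 Consider the complex
$$
 L(B)=\bigoplus_{n\ge0}\ \bigoplus_{t\in\Xi^n}\
 \bigoplus_{\xi<\lambda}P_n(V)
$$
with its coordinate embeddings $e_{t,\xi}$ and projections~$p_{t,\xi}$.
 For a branch $\eta$, set
$$
 i^\eta_{n,\alpha}=e_{\eta|n,\,\eta_n(\alpha)}-e_{\eta|n,\,\eta_n(*)}
 \qquad\text{and}\qquad
 p^\eta_{n,\alpha}=p_{\eta|n,\,\eta_n(\alpha)}.
$$
 These morphisms only depend on $\eta_0,\dotsc,\eta_n$.

 The complex $\Phi(B)$ is obtained from $L(B)$ by attaching a copy of
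$\Psi(V_\alpha)$ for every pair $(\eta,\alpha)$.
 Precisely, it is the pushout of the diagram
$$
 \bigoplus\nolimits_{\eta,\alpha}\Psi(V_\alpha)\longleftarrow
 \bigoplus\nolimits_{\eta,\alpha,n}P_n(V_\alpha)\rarrow L(B),
$$
where the arrows have the components $\epsilon_n$ and
$i^\eta_{n,\alpha}u_\alpha$.
 Denote by $g^\eta_\alpha\colon\Psi(V_\alpha)\rarrow\Phi(B)$
the structure morphisms, so that
$g^\eta_\alpha\epsilon_n=i^\eta_{n,\alpha}u_\alpha$.
 By~\eqref{psi}, there is an exact sequence
$$
 0\rarrow L(B)\rarrow\Phi(B)\overset q\rarrow Q(B)\rarrow0,
 \qquad Q(B)=\bigoplus\nolimits_{\eta,\alpha}P(V_\alpha).
$$
 Hence $\Phi(B)\in\sC$.
 Let $r^\eta_\alpha\colon Q(B)\rarrow P(V_\alpha)$ be the projections.

 We extend $p_{t,\xi}$, \ $t\in\Xi^n$, to a morphism
$\Phi(B)\rarrow P_n(V)$ by the following rule.
 The composition $p_{t,\xi}g^\eta_\alpha$ is $u_\alpha\pi_n$ if
$(t,\xi)=(\eta|n,\eta_n(\alpha))$, it is $-u_\alpha\pi_n$ if
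$(t,\xi)=(\eta|n,\eta_n(*))$, and it is zero otherwise.
 All these morphisms are natural in~$B$.

\begin{lem} \label{coordinates}
 Let $y$ be a section of a term of\/ $\Phi(B)$.  Then \par
\textup{(a)} only countably many of the sections $p_{t,\xi}(y)$ are
nonzero; \par
\textup{(b)} for any $\eta$ and $\alpha$, the image of
$p^\eta_{n,\alpha}(y)$ in $P(V)$ equals $u_\alpha r^\eta_\alpha q(y)$
for all large~$n$.
\end{lem}

\begin{proof}
 Both assertions are clear for sections of $L(B)$, so we may assume that
$y=g^{\eta'}_{\alpha'}(v)$.
 Part~(a) then holds by the definition.
 If $\eta'\ne\eta$, then $\eta'|n\ne\eta|n$ for large $n$, and both sides
in~(b) vanish.
 They also vanish if $\eta'=\eta$ and $\alpha'\ne\alpha$, because
$\eta_n$ is injective.
 In the remaining case, (b) is the definition of~$\pi$.
\end{proof}

 Let us say that an element $\phi\in N(\Phi B,\Phi B')$ is
\emph{$\eta$-diagonal} if
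$$
 p^\eta_{n,\alpha}\,\phi\, i^\eta_{m,\alpha}=0
 \qquad\text{for all $\alpha$ and all $m\ne n$},
$$
while $p^\eta_{n,\alpha}\phi i^\eta_{n,\alpha}$ does not depend
on~$\alpha$.
 Say that $\psi\in N(\Phi B,QB')$ is \emph{$\eta$-small} if
$r^\eta_\alpha\psi i^\eta_{m,\alpha}=0$ for all $m$ and~$\alpha$.
 By naturality, such elements form subbimodules of $N(\Phi,\Phi)$ and
$N(\Phi,Q)$ over~$\sB$.

\begin{lem} \label{black-box}
 Given at most $\kappa$ elements $\phi$ of the groups
$N(\Phi B,\Phi B')$ and at most $\kappa$ elements $\psi$ of the groups
$N(\Phi B,QB')$, with varying $B$ and $B'$, there is a branch $\eta$ for
which all the $\phi$ are $\eta$-diagonal and all the $\psi$ are
$\eta$-small.
\end{lem}

\begin{proof}
 Suppose that $t=(\eta_0,\dotsc,\eta_{n-1})$ has been chosen, so that
$i_{m,\alpha}=i^\eta_{m,\alpha}$ and $p_{m,\alpha}=p^\eta_{m,\alpha}$ are
defined for $m<n$.
 Define the \emph{color} of an ordinal $\xi<\lambda$ as the family of
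morphisms
$$
 p_{t,\xi}\,\phi\,e_{t,\xi}\qquad\text{and}\qquad
 p_{m,\alpha}\,\phi\,e_{t,\xi},
$$
indexed by the given $\phi$, by $m<n$, and by $\alpha\in A$.
 These are at most $\kappa$ morphisms between sheaves of size at most
$\kappa$ which do not depend on~$\xi$.
 So there are at most $2^\kappa$ colors, and there is a subset
$Y\subset\lambda$ of cardinality $\lambda$ with all the elements of
the same color.

 Remove from $Y$
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item all $\xi$ such that $p_{t,\xi}\phi i_{m,\alpha}\ne0$ for some
$\phi$, $\alpha$, and $m<n$;
\item the ordinals $\eta'_n(*)$ for all the branches $\eta'$ such that
$r^{\eta'}_\alpha\psi i_{m,\alpha}\ne0$ for some $\psi$, $\alpha$,
and $m<n$.
\end{enumerate}
 At most $\kappa$ elements are removed.
 Indeed, the sheaves $H^1P_m(V)$ have size at most $\kappa$, a section
of $\Phi(B')$ has countably many nonzero coordinates by
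Lemma~\ref{coordinates}(a), and a section of $Q(B')$ has finitely many.
 Choose $\eta_n(*)$ among the remaining elements.
 Then also remove
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\setcounter{enumi}{2}
\item the ordinal $\eta_n(*)$ and all $\xi$ such that
$p_{t,\xi}\phi e_{t,\eta_n(*)}\ne0$ for some~$\phi$.
\end{enumerate}
 Again at most $\kappa$ elements are removed.
 Choose distinct ordinals $\eta_n(\alpha)$, \ $\alpha\in A$, in what is
left of~$Y$.

 Let $\eta$ be the resulting branch, and let $m<n$.
 By~(i), we have $p_{n,\alpha}\phi i_{m,\alpha}=0$.
 We have $p_{m,\alpha}\phi i_{n,\alpha}=0$ because $\eta_n(\alpha)$ and
$\eta_n(*)$ have the same color.
 By~(iii), $p_{n,\alpha}\phi i_{n,\alpha}=p_{t,\xi}\phi e_{t,\xi}$ for
$\xi=\eta_n(\alpha)$; this is a part of the color, so it does not
depend on~$\alpha$.
 Finally, (ii) at the step $m+1$ ensures that $\eta$ differs from every
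branch $\eta'$ with $r^{\eta'}_\alpha\psi i_{m,\alpha}\ne0$.
\end{proof}

 Fix a branch $\eta$ and omit it from the notation.
 If $\psi$ is small, then $r_\alpha\psi g_\alpha$ vanishes on the images
of all the sheaves $H^1P_m(V_\alpha)$.
 So there is a unique element
$$
 \psi_\alpha\in N(PV_\alpha,PV'_\alpha)\qquad\text{with}\qquad
 r_\alpha\psi g_\alpha=\psi_\alpha\pi,
$$
and $\psi\longmapsto\psi_\alpha$ is a morphism of bimodules over~$\sB$.
 If $\phi$ is diagonal, then $q\phi$ is small, by
Lemma~\ref{coordinates}(b) and because $u_\alpha$ is a split
monomorphism.
 We put $\phi_\alpha=(q\phi)_\alpha$.
 The following lemma is the rigidity property of~$\Phi$.

\begin{lem} \label{rigidity}
 If $\phi\in N(\Phi B,\Phi B')$ is diagonal, then
$B'_{jk}\phi_j=\phi_kB_{jk}$ for all $j<k$.
\end{lem}

\begin{proof}
 For $\alpha\in A$ and $n\ge0$, compare the two morphisms
$$
 p_{n,\alpha}\,\phi\,g_\alpha,\ \ p_{n,0}\,\phi\,g_0u_\alpha\,\colon\
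 H^1\Psi(V_\alpha)\rarrow H^0P_n(V').
$$
 Their compositions with $\epsilon_m$ are
$p_{n,\alpha}\phi i_{m,\alpha}u_\alpha$ and
$p_{n,0}\phi i_{m,0}u_\alpha$, which are equal since $\phi$ is diagonal.
 So the difference factorizes through $H^1P(V_\alpha)$.
 As $H^0P_n(V')$ is h-reduced, the two morphisms coincide.
 Evaluating them on a section and taking $n$ large, we obtain from
Lemma~\ref{coordinates}(b) that
$u_\alpha r_\alpha q\phi g_\alpha=r_0q\phi g_0u_\alpha$.
 In other words,
$$
 u_\alpha\phi_\alpha=\phi_0u_\alpha\qquad\text{for all $\alpha\in A$.}
$$
 Using this for $\alpha=j$, $k$, and $(j,k)$, we find that
$$
 u_j\phi_{(j,k)}+u_kB'_{jk}\phi_{(j,k)}=\phi_0(u_j+u_kB_{jk})
 =u_j\phi_j+u_k\phi_kB_{jk}.
$$
 It remains to compare the components with the indices $j$ and~$k$.
\end{proof}

\begin{thm} \label{lifting}
 The functor $P\colon\sM\rarrow\sC$ has a lift
$\widetilde P\colon\sM\rarrow\cT$.
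\end{thm}

\begin{proof}
 By~\cite[Tag~02MD]{Ker}, there are a poset $J_0$ and a functor
$B_0\colon J_0\rarrow\sM$ exhibiting $\sM$ as an $\infty$-categorical
localization of~$J_0$.
 Let $J$ be obtained from $J_0$ by adjoining a least element, and extend
$B_0$ to $J$ by sending this element to the zero sheaf.
 Construct $\Phi$ and $Q$ for this~$J$.
 Let $c$ be the obstruction cocycle on a small full subcategory
$\sC_0\subset\sC$ containing the values of $\Phi$, $Q$, and~$P|_\sM$.
 Put $E=N(P,P)$, and let $o\in H^3(\sM,E)$ be the class of~$P^*c$.

 Set $z=\Phi^*c$.
 By Lemma~\ref{prism}, there is a cochain $h\in C^2(\sB,N(\Phi,Q))$ with
\begin{equation} \label{comparison}
 q\circ z-Q^*c\circ q=\partial h.
\end{equation}
 The cochains $z$ and $h$ have at most $\kappa$ values.
 By Lemma~\ref{black-box}, there is a branch $\eta$ for which all
the values of $z$ are diagonal and all the values of $h$ are small.
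 By Lemma~\ref{rigidity}, the family $(z_j)_{j\in J}$ is a cocycle with
coefficients in~$E^J$.
 Let $\zeta$ be its class.

 Fix $j\in J$, and let $s\colon P(V_j)\rarrow Q(B)$ be the embedding of
the summand with the index $(\eta,j)$.
 Then $qg_j=s\pi$.
 The values of $Q^*c\circ q$ are small, as $q$ vanishes on~$L(B)$.
 Applying the bimodule morphism $\psi\longmapsto\psi_j$
to~\eqref{comparison}, we get
$$
 z_j-r_j\circ Q^*c\circ s=\partial(h_j).
$$
 By Lemma~\ref{prism} for the natural transformation $s$, the cocycle
$r_j\circ Q^*c\circ s$ is cohomologous to
$r_js\circ(P\ev_j)^*c=(P\ev_j)^*c$.
 Thus $\zeta$ satisfies the assumption of Proposition~\ref{criterion},
and $B_0^*o=0$.

 So the functor $PB_0\colon J_0\rarrow\sC$ has a lift.
 This lift inverts all the morphisms inverted by $B_0$, so it has
the form $\widetilde PB_0$ for a functor
$\widetilde P\colon\sM\rarrow\cT$.
 Composition with $B_0$ is also fully faithful on the functors with
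values in~$h\cT$.
 Hence $\widetilde P$ is a lift of~$P$.
\end{proof}

\Section{The Uniqueness Theorem}

 It turns out that no further choices are necessary: any lift of $P$
produces an equivalence of enhancements.

\begin{lem} \label{exactness}
 Any lift $\widetilde P\colon\sM\rarrow\cT$ of the functor $P$ takes
short exact sequences to cofiber sequences.
\end{lem}

\begin{proof}
 Call a pair $V'\subset V$ in $\sM$ \emph{good} if $\widetilde P$ takes
the square formed by $V'$, $V$, $0$, and $V''=V/V'$ to a pushout square.
 The functor $P$ is exact and $\Theta$ is triangulated, so the morphisms
$\widetilde PV'\rarrow\widetilde PV\rarrow\widetilde PV''$ form
a cofiber sequence for \emph{some} null-homotopy of their composition.
 Up to homotopy, such null-homotopies form a torsor under
$\Hom(H^1PV',\Gamma(V''))$.
 Consequently, the pair is good if $V'$ is torsion or $V''$ is h-reduced.

 A chain $V_1\subset V_2\subset V_3$ gives rise to four pairs
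$$
 V_1\subset V_2,\qquad V_1\subset V_3,\qquad V_2\subset V_3,\qquad
 V_2/V_1\subset V_3/V_1.
$$
 If three of them are good, then so is the fourth.
 This follows from the two-out-of-three property for pasting of pushout
squares in a stable $\infty$-category.

 Suppose that $V''$ is torsion.
 Then $V''=\varinjlim H^0P_n(V'')$ is a quotient of the h-reduced torsion
sheaf $F=\bigoplus_nH^0P_n(V'')\in\sM$.
 Let $K$ be the kernel of $F\rarrow V''$, and put $W=V\times_{V''}F$.
 For the chain $V'\subset V'\oplus K\subset W$, the first two pairs have
the h-reduced quotients $K$ and $F$, and the fourth pair is $K\subset F$
with $K$ torsion.
 So the pair $V'\oplus K\subset W$ is good.
 Now for the chain $K\subset V'\oplus K\subset W$, the first three pairs
are good, and the fourth one is $V'\subset V$.

 In general, let $V_2\subset V$ be the preimage of $\Gamma(V'')$.
 Then $V_2/V'$ is torsion and $V/V_2$ is h-reduced, so it remains to use
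the chain $V'\subset V_2\subset V$.
\end{proof}

\begin{lem} \label{equivalence}
 Let $G\colon\Db(\sM)\rarrow h\cT$ be a triangulated functor whose
restriction to\/ $\sM$ is isomorphic to~$\Theta P$.
 Then $G$ restricts to an equivalence between\/ $\Perf_Z(X)$ and
the subcategory of compact objects in~$h\cT$.
\end{lem}

\begin{proof}
 Let $W\in\sM$ be a torsion sheaf.
 The maps
\begin{equation} \label{ext-comparison}
 \Ext^i_\sA(W,V)\rarrow\Hom(GW,GV[i]),\qquad V\in\sM,
\end{equation}
are compatible with the long exact sequences in the variable~$V$.
 By~\eqref{adjunction}, the target is isomorphic to
$\Hom(W,P(V)[i])=\Ext^i_\sA(W,V)$, and for $i=0$ this isomorphism is
inverse to~\eqref{ext-comparison}.
 In particular, both sides of~\eqref{ext-comparison} vanish for $i<0$,
and also for $i>0$ when $V$ is injective.
 Embedding $V$ into an injective sheaf in $\sM$ and using induction
on $i$, we conclude that \eqref{ext-comparison} is always bijective.

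 The triangulated category $\Db_Z(\sM)=\Db(\sM)\cap\sD_Z(X)$ is
generated by the torsion sheaves $W\in\sM$.
 So $G$ is bijective on the morphisms with the source in $\Db_Z(\sM)$.
 Since $GW\simeq\Theta W$, the functors $G$ and $\Theta$ map
$\Db_Z(\sM)$ onto the same subcategory of~$h\cT$.
 Thus $\Sigma=\Theta^{-1}G$ is an autoequivalence of $\Db_Z(\sM)$.
 For $M\in\Db_Z(\sM)$, there are isomorphisms
$$
 \Hom(M,V[i])\simeq\Hom(GM,GV[i])\simeq\Hom(\Sigma M,P(V)[i])
 \simeq\Hom(\Sigma M,V[i]),
$$
natural in $V\in\sM$.
 By Lemma~\ref{perfect}, the complex $\Sigma M$ is perfect if and only
if $M$ is.
 The compact objects of $h\cT$ are the images of the perfect complexes
under $\Theta$, and the assertion follows.
\end{proof}

 We have come to the main result of the paper.

\begin{thm} \label{main}
 Let $X$ be a quasi-compact semi-separated scheme.
 Let $Z\subset X$ be a closed subset such that the embedding
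$X\setminus Z\rarrow X$ is affine, or a countable increasing union of
such subsets.  Then \par
\textup{(a)} any two stable $\infty$-categories whose homotopy
categories are triangle equivalent to\/ $\sD_Z(X)$ are equivalent; \par
\textup{(b)} any two pretriangulated DG-categories whose homotopy
categories are triangle equivalent to\/ $\sD_Z(X)$ are
quasi-equivalent.
\end{thm}

\begin{proof}
 Part~(a): let $\cT$ be an enhancement.
 By Theorem~\ref{lifting} and Lemma~\ref{exactness}, there is a lift
$\widetilde P\colon\sM\rarrow\cT$ taking short exact sequences to
cofiber sequences.
 Any such functor extends to an exact functor on the bounded derived
$\infty$-category of $\sM$; see~\cite{BCKW,Kle}.
 By Lemma~\ref{equivalence}, the extension restricts to an equivalence
between the standard enhancement of $\Perf_Z(X)$ and the subcategory of
compact objects in~$\cT$.
 As $h\cT$ is compactly generated, $\cT$ is the ind-completion of this
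subcategory~\cite[Section~1.4.4]{HA}.
 So $\cT$ is equivalent to the standard enhancement of $\sD_Z(X)$.

 Part~(b): let $\cD$ be a DG-enhancement, $\cT$ be its DG-nerve, and
$\widetilde P$ be as above.
 We claim that $\widetilde P$ comes from a quasi-functor
$\sM\rarrow\cD$.
 We use the equivalence between DG-categories and $\infty$-categories
enriched in $H\Z$-modules~\cite{Shi,Hau}.
 Let $\cD'$ be the DG-category with the objects $\widetilde P(V)$ and
the complexes of morphisms $\tau^{\le0}\Hom_\cD$.
 Its mapping spectra have homotopy groups in the degrees $0$ and~$1$
only.
 The functor $\widetilde P$ preserves finite direct sums, so it is
enriched in connective spectra.
 By adjunction, it extends to an $H\Z$-linear functor
$H\Z\wedge\sM\rarrow\cD'$, which factorizes through the $1$-truncation
of the mapping spectra in $H\Z\wedge\sM$.
 For any abelian group $A$, one has $\pi_0(H\Z\wedge HA)=A$ and
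$\pi_1(H\Z\wedge HA)=0$, because the cofiber of the unit map from
the sphere spectrum to $H\Z$ is $2$-connective.
 So this $1$-truncation is $\sM$ itself, proving the claim.

 The quasi-functor $\sM\rarrow\cD$ extends to the DG-category of bounded
complexes in~$\sM$.
 By Lemma~\ref{exactness}, the extension annihilates the acyclic
complexes, so it factorizes through the DG-quotient~\cite{Dr} by them.
 Lemma~\ref{equivalence} now shows that the DG-subcategory
$\cD^{\mathsf c}\subset\cD$ of compact objects is quasi-equivalent to
the standard enhancement of $\Perf_Z(X)$.
 Finally, $\cD$ is quasi-equivalent to the derived DG-category of
$\cD^{\mathsf c}$-modules~\cite[Section~4]{Kel}.
\end{proof}

\begin{cor}
 Let $S$ be a countable multiplicative subset in a commutative ring~$R$.
\par
\textup{(a)} Each of the categories\/ $\sD_{S\tors}(R\modl)$ and\/
$\sD_{S\ctra}(R\modl)$ has a unique stable $\infty$-categorical
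enhancement and a unique DG-enhancement. \par
\textup{(b)} Each of these triangulated categories determines, up to
quasi-equivalence, the DG-category of perfect complexes of $R$-modules
with $S$-torsion cohomology.
 In particular, it determines the fiber of the map of nonconnective
$K$-theory spectra $K(R)\rarrow K(S^{-1}R)$.
\end{cor}

\begin{proof}
 The two categories are equivalent by~\cite[Lemma~1.9 and
Theorem~4.6]{Pos}, and Theorem~\ref{main} applies to the first one.
 For part~(b), pass to the compact objects and use the localization
theorem in $K$-theory~\cite{TT}.
\end{proof}

\Section{Two Examples}

 The first example shows that negative extensions may be unavoidable in
the situation of Theorem~\ref{main}.

\begin{ex} \label{negative-example}
 Let $R=\Z_{(p)}\oplus\Z(p^\infty)$ be the trivial square-zero
extension, and let $S$ consist of the powers of~$p$.
 This is a local ring with a nonzero socle.
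 A nonzero compact object of $\sD_{S\tors}(R\modl)$ is represented by
a minimal complex of finitely generated free modules
$F^a\rarrow\dotsb\rarrow F^b$ with $F^a\ne0\ne F^b$.
 Nonzero free modules are not torsion, so $a<b$.
 By minimality, a nonzero map from $F^b$ to the socle of $F^a$ is
a chain map $F\rarrow F[a-b]$.
 It is not null-homotopic, for degree reasons.
 So every nonzero compact object has a negative self-extension.
\end{ex}

 The second example shows that Theorem~\ref{main}(b) does not extend to
local cohomology of amplitude two.
 It rests on a theorem of Dugger and Shipley~\cite[Section~1.1]{DS}:
the DG-rings
$$
 C=\Z[e]/(e^4),\quad de=2,\qquad\text{and}\qquad
 D=\F_2[g]/(g^2),\quad dg=0,
$$
where $e$ and $g$ have the homological degrees $1$ and~$2$, are
equivalent as ring spectra.
 We realize $D[x,y]$ along the locus $x=y=0$ by an ordinary ring.

\begin{prop} \label{two-equations}
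 Let $O=\F_2[x,y]$, let $R=O\oplus H^2_{(x,y)}(O)$ be the trivial
square-zero extension, and let $Z\subset X=\Spec R$ be defined by
$x=y=0$.
 Then\/ $\sD_Z(X)$ has two DG-enhancements which are not
quasi-equivalent.
\end{prop}

\begin{proof}
 For a DG-algebra $A$ over $\Z[x,y]$, denote by $\cD_Z(A)$ the derived
DG-category of DG-modules with $(x,y)$-torsion cohomology.
 It is compactly generated by the Koszul complex of $x$, $y$ over~$A$.
 So a morphism $A\rarrow A'$ inducing a quasi-isomorphism of the Koszul
complexes induces a quasi-equivalence $\cD_Z(A)\simeq\cD_Z(A')$.

 Let $\check C$ be the complex $O\rarrow O_x\oplus O_y\rarrow O_{xy}$,
placed in the cohomological degrees $-2$, $-1$,~$0$.
 The projections of $\check C$ to $H^2_{(x,y)}(O)$ and to $O[2]$ induce
morphisms of trivial square-zero extensions
$$
 R\longleftarrow O\oplus\check C\rarrow O\oplus O[2]=D[x,y].
$$
 Both induce quasi-isomorphisms of the Koszul complexes, so
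$\cD_Z(R)\simeq\cD_Z(D[x,y])$.
 The ring spectra $C[x,y]$ and $D[x,y]$ are the smash products of $C$
and $D$ with the spherical monoid ring of~$\mathbb N^2$.
 So they are equivalent by an equivalence fixing $x$ and~$y$.
 Hence $\cD_Z(C[x,y])$ is a second DG-enhancement of $\sD_Z(X)$.

 To distinguish it from the first one, we argue as in~\cite{DS}.
 Say that a DG-ring has property~$(*)$ if it contains an element $a$ of
homological degree~$1$ such that $da=2$ and the cycle $a^2$ is
a boundary.
 This property passes forward along homomorphisms.
 It also passes backward along quasi-isomorphisms, because $a$ can be
lifted up to a boundary $dz$, and $(a+dz)^2-a^2=d(za-az+z\,dz)$.
 The DG-ring $C$ does not satisfy~$(*)$, as the only candidate is $a=e$.
 The endomorphism DG-ring of the object $C=C[x,y]/(x,y)$ in
$\cD_Z(C[x,y])$ maps to $C$, up to quasi-isomorphism, by restriction of
scalars.
 So it does not satisfy~$(*)$ either.
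 But all the endomorphism DG-rings in $\cD_Z(R)$ are $\F_2$-algebras,
and they satisfy~$(*)$ with $a=0$.
\end{proof}

\end{document}
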